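\documentclass{amsart}

\usepackage{amssymb, amsthm, stmaryrd}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\km}{\mathbf k}
\newcommand{\sm}{\mathbf s}
\newcommand{\am}{\mathbf a}
\newcommand{\cleq}{\preccurlyeq}
\newcommand{\bcw}{\bigcurlywedge}

\title{Arrow triposes without $\lambda$-terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of the theorem of van den Berg and Bri\"et that every arrow algebra induces a tripos. The original proof interprets the untyped $\lambda$-calculus in a special class of arrow algebras and then reduces the general case to that class. We need neither step. One induction establishes three rules for sequents in an arbitrary arrow algebra, and one lemma derives falsity, conjunction, disjunction and existential quantification from these rules.
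\end{abstract}

\maketitle

\section{Introduction}

\subsection{Contributions}
The purpose of this paper is to simplify the proof of the main theorem of van den Berg and Bri\"et \cite{vdBB}: every arrow algebra induces a tripos, and hence a topos. Arrow algebras include locales, Miquel's implicative algebras and the downsets of any partial combinatory algebra, so the theorem covers both localic and realizability triposes.

The difficulty is that in an arrow algebra implication need not distribute over meets. All that remains of distributivity is a combinator $\am$, which applies only to meets of implications. In \cite{vdBB} this is dealt with in three stages. First one assumes that the algebra is \emph{strong}, meaning that this restriction can be lifted. One defines application and abstraction, and shows by a translation into combinatory terms that closed $\lambda$-terms denote elements of the separator. Next, the connectives and quantifiers are verified one by one with suitable $\lambda$-terms. Finally, an arbitrary arrow algebra is shown to be equivalent to a strong one, consisting of its \emph{functional} elements.

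Our starting point is that the restriction on $\am$ does no harm if one reasons under hypotheses. A sequent with at least one hypothesis is itself an implication, and the second-order definitions of conjunction, disjunction and existential quantification are meets of implications. So we can work in the given algebra throughout, in two steps:
\begin{enumerate}
\item We prove an axiom rule, modus ponens and a generalisation rule by a single induction on the number of hypotheses (Proposition \ref{rules}).
\item We obtain $\bot$, $\land$, $\lor$ and $\exists$ as four instances of one formula, whose universal property is checked once (Lemma \ref{positive}).
\end{enumerate}
The tripos axioms can then be read off. The proof uses no application operation, no terms of any kind and no second algebra, and it does not rely on any result from the literature.

\subsection{Related work}
We know of two proofs of the theorem. One is the proof just described \cite[Sections 4 and 5]{vdBB}, which builds on Miquel's proof for implicative algebras \cite{miquel} and on the implicative ordered combinatory algebras of \cite{ferrer}. The other is the earlier one in Bri\"et's thesis \cite{briet}. According to \cite[Section 4]{vdBB}, the thesis interprets $\lambda$-terms in all arrow algebras by changing application and abstraction, an approach which the authors later gave up because of its complexity. The theory has been developed further by Tarantino \cite{tarantino}.

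Several of our ingredients are borrowed. The propositional part of Proposition \ref{rules} is the textbook proof of the deduction theorem. It is a version with hypotheses of the ``intuitionistic reasoning'' of \cite[Section 3]{vdBB}, and its base case repeats the argument for \cite[Lemma 3.6]{vdBB}. The device of replacing $a$ by $\top \to a$, which we use for the universal quantifier, also comes from \cite{vdBB}.

The second-order definitions of the connectives are due to Russell and Prawitz \cite{prawitz}, and they are used in \cite{miquel, vdBB} as well. That they reduce the structure of a tripos to implication, universal quantification and a generic element was shown by Hyland, Johnstone and Pitts \cite[Section 1]{HJP}. Lemma \ref{positive} carries out this reduction for arrow algebras, for all connectives at once; its formula follows the general schema for elimination rules studied by Schroeder-Heister \cite{sh84, sh14}. What we add is the observation that $\am$, despite its restriction, gives a generalisation rule in every context, and that this rule can replace the whole apparatus of $\lambda$-terms and strong algebras.

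\subsection{Contents}
Section 2 contains the definitions and the statement of the theorem. In Section 3 we prove the rules for sequents and the lemma on connectives. The theorem is deduced in Section 4.

\section{Arrow algebras and triposes}

We begin by recalling from \cite{vdBB} the two notions that occur in the theorem.

\subsection{Definitions}
Iterated arrows are bracketed to the right, and the scope of a meet $\bcw$ extends as far to the right as possible.

\begin{defi}
An \emph{arrow algebra} $(A, \cleq, \to, S)$ consists of a complete lattice $(A, \cleq)$, an operation $\to \colon A \times A \to A$ that is antitone in its first argument and monotone in its second, and a subset $S \subseteq A$, the \emph{separator}, such that:
\begin{enumerate}
\item[(S1)] $S$ is upwards closed;
\item[(S2)] $a \in S$ and $a \to b \in S$ together imply $b \in S$;
\item[(S3)] $S$ contains the three elements
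\begin{align*}
\km &:= \bcw_{a,b \in A} a \to b \to a, \\
\sm &:= \bcw_{a,b,c \in A} (a \to b \to c) \to (a \to b) \to a \to c, \\
\am &:= \bcw_{a \in A,\ B \subseteq \mathrm{Im}(\to)} \Big( \bcw_{b \in B} a \to b \Big) \to a \to \bcw_{b \in B} b.
\end{align*}
\end{enumerate}
Here $\mathrm{Im}(\to)$ is the set of elements of the form $x \to y$, and $B$ may be empty.
\end{defi}

A \emph{preHeyting algebra} is a preorder with finite meets, finite joins and a Heyting implication. These form a preorder-enriched category $\mathbf{preHeyt}$, whose morphisms are the monotone maps preserving this structure up to isomorphism.

\begin{defi}
A \emph{tripos} is a pseudofunctor $P \colon \mathbf{Set}^{\rm op} \to \mathbf{preHeyt}$ with the following properties.
\begin{enumerate}
\item For each $f \colon J \to I$, the monotone map $Pf \colon PI \to PJ$ has a left adjoint $\exists_f$ and a right adjoint $\forall_f$.
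\item (Beck-Chevalley) If $g \colon L \to K$ and $u \colon L \to J$ form a pullback of $f \colon J \to I$ and $v \colon K \to I$, so that $fu = vg$, then $\forall_g \circ Pu \cong Pv \circ \forall_f$. (The same then holds for $\exists$, by passing to left adjoints.)
\item There is a \emph{generic element}: a set $\Sigma$ with an element $\sigma \in P\Sigma$ such that each $\varphi \in PI$ is isomorphic to $Pf(\sigma)$ for some $f \colon I \to \Sigma$.
\end{enumerate}
\end{defi}

\subsection{The main result}
For the rest of the paper we fix an arrow algebra $(A, \cleq, \to, S)$. A \emph{predicate} on a set $I$ is a function $I \to A$. For predicates, $\cleq$, $\to$ and the top element $\top$ are understood pointwise. Given $f \colon J \to I$ and $\varphi \in A^I$, we put $f^*\varphi := \varphi \circ f$. The following is the theorem of \cite[Section 5.3]{vdBB}.

\begin{theo}[Arrow tripos] \label{main}
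For every set $I$, the relation
\[ \varphi \vdash_I \psi \quad :\Longleftrightarrow \quad \bcw_{i \in I} \varphi(i) \to \psi(i) \ \in S \]
makes $A^I$ a preHeyting algebra with Heyting implication $\to$. The assignments $PI := (A^I, \vdash_I)$ and $Pf := f^*$ define a functor $\mathbf{Set}^{\rm op} \to \mathbf{preHeyt}$, and this functor is a tripos with generic element $1_A \in PA$.
\end{theo}

\section{Sequents in an arrow algebra}

In this section we extend $\vdash_I$ to finite lists of hypotheses and prove the two statements on which Theorem \ref{main} rests.

\subsection{Definition}
We call a predicate $\varphi$ on $I$ \emph{valid} if $\bcw_{i \in I} \varphi(i) \in S$, and we call it an \emph{implication} if all its values lie in $\mathrm{Im}(\to)$. By (S1) and (S3), the predicate $\top$ is valid, and so is any predicate whose values all lie above one of $\km$, $\sm$, $\am$. For $f \colon J \to I$ and $\theta \in A^J$ we define $\Pi_f \theta \in A^I$ by
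\[ (\Pi_f \theta)(i) := \bcw_{j \in f^{-1}(i)} \theta(j). \]
The meet of all values of $\Pi_f\theta$ equals the meet of all values of $\theta$. Hence
\begin{equation} \label{pivalid}
\Pi_f \theta \text{ is valid} \quad \Longleftrightarrow \quad \theta \text{ is valid}.
\end{equation}

\begin{defi}
A \emph{context} on $I$ is a finite list $\Gamma = \gamma_1, \dots, \gamma_m$ of predicates on $I$, possibly empty. We abbreviate $\gamma_1 \to \dots \to \gamma_m \to \varphi$ to $\Gamma \to \varphi$, and write $\Gamma \vdash_I \varphi$ if this predicate is valid. The notations $f^*\Gamma$ and $\Gamma(i)$ are understood entrywise, and we omit the subscript $I$ when it is clear.
\end{defi}

For $m = 1$ this is the relation of Theorem \ref{main}. Note that $\Gamma, \gamma \vdash \varphi$ and $\Gamma \vdash \gamma \to \varphi$ are the same statement; we pass between them without comment. Two rules follow at once from (S1), together with the monotonicity of $\to$ in its second argument:
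\begin{enumerate}
\item[(Up)] If $\Gamma \vdash \varphi$ and $\varphi \cleq \psi$, then $\Gamma \vdash \psi$.
\item[(Sub)] If $\Gamma \vdash_I \varphi$ and $f \colon J \to I$, then $f^*\Gamma \vdash_J f^*\varphi$.
\end{enumerate}

\subsection{Three rules}
The combinators are needed for the following result.

\begin{prop} \label{rules}
Every context $\Gamma$ on a set $I$ satisfies these rules:
\begin{enumerate}
\item[(Ax)] If $\varphi$ is valid or occurs in $\Gamma$, then $\Gamma \vdash \varphi$.
\item[(MP)] If $\Gamma \vdash \varphi \to \psi$ and $\Gamma \vdash \varphi$, then $\Gamma \vdash \psi$, provided that $\Gamma$ is non-empty or $\psi$ is an implication.
\item[(Gen)] If $f \colon J \to I$ and $\theta \in A^J$ is an implication, then $f^*\Gamma \vdash_J \theta$ if and only if $\Gamma \vdash_I \Pi_f \theta$.
\end{enumerate}
\end{prop}

\begin{proof}
The ``if'' part of (Gen) follows from (Sub) and (Up), because $f^*\Pi_f\theta \cleq \theta$. We prove the rest by induction on the length of the context.

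For the empty context, (Ax) holds by definition and (Gen) is (\ref{pivalid}). For (MP), put
\[ x := \bcw_{i \in I} \varphi(i) \qquad \text{and} \qquad y := \bcw_{i \in I} x \to \psi(i). \]
Then $x \in S$. Since $\varphi(i) \to \psi(i) \cleq x \to \psi(i)$ for all $i$, also $y \in S$. As $\psi$ is an implication, we have $\am \cleq y \to x \to \bcw_{i \in I} \psi(i)$. By (S1) and two applications of (S2), $\psi$ is valid.

Now assume the rules for $\Gamma$ and consider $\Gamma, \gamma$. Each time we use (MP) for $\Gamma$ below, the conclusion is an implication, so the proviso is met.

\emph{(MP):} Suppose $\Gamma \vdash \gamma \to \varphi \to \psi$ and $\Gamma \vdash \gamma \to \varphi$. By (Ax) and $\sm \in S$,
\[ \Gamma \vdash (\gamma \to \varphi \to \psi) \to (\gamma \to \varphi) \to \gamma \to \psi. \]
Using (MP) twice we get $\Gamma \vdash \gamma \to \psi$.

\emph{(Ax):} If $\varphi$ is valid or occurs in $\Gamma$, then $\Gamma \vdash \varphi$. By (Ax) and $\km \in S$ we also have $\Gamma \vdash \varphi \to \gamma \to \varphi$, so $\Gamma, \gamma \vdash \varphi$ by (MP). It remains to treat $\gamma$ itself. We have just seen that $\Gamma, \gamma \vdash \top$, and $\Gamma \vdash \gamma \to \top \to \gamma$ holds by (Ax) and $\km \in S$. So (MP) for $\Gamma, \gamma$, proved above, gives $\Gamma, \gamma \vdash \gamma$.

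\emph{(Gen):} Suppose $f^*\Gamma \vdash_J f^*\gamma \to \theta$. By (Gen) for $\Gamma$ we have $\Gamma \vdash_I \Pi_f(f^*\gamma \to \theta)$. Since $\theta$ is an implication, every value of the predicate
\[ \Pi_f(f^*\gamma \to \theta) \to \gamma \to \Pi_f \theta \]
lies above $\am$. This predicate is therefore valid, and (Ax) and (MP) give $\Gamma \vdash_I \gamma \to \Pi_f\theta$.
\end{proof}

From now on all contexts will be non-empty, so that (MP) can be used freely. For such contexts, (Ax) and (MP) give one more rule:
\begin{enumerate}
\item[(Cut)] If $\Gamma \vdash \varphi$ and $\varphi \vdash \psi$, then $\Gamma \vdash \psi$.
\end{enumerate}

\subsection{The positive connectives}
The predicate $\mu$ in the next lemma should be read as saying: ``for some $j$ over $i$ and some $r$, all entries of $\Delta_r$ hold at $j$''.

\begin{lemm} \label{positive}
Let $f \colon J \to I$ be a function and let $\Delta_1, \dots, \Delta_n$ be non-empty contexts on $J$, where $n \geq 0$. For $i \in I$ and $c \in A$ put
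\[ h_r(i,c) := \bcw_{j \in f^{-1}(i)} \Delta_r(j) \to c, \qquad
\mu(i) := \bcw_{c \in A} h_1(i,c) \to \dots \to h_n(i,c) \to c. \]
Then for every $\gamma \in A^I$ we have
\[ \mu \vdash_I \gamma \quad \Longleftrightarrow \quad \Delta_r \vdash_J f^*\gamma \ \text{ for all } r \in \{1, \dots, n\}. \]
\end{lemm}

\begin{proof}
Assume the right-hand side. By (\ref{pivalid}), each predicate $\eta_r := \Pi_f(\Delta_r \to f^*\gamma)$ is valid. Since $\eta_r(i) = h_r(i, \gamma(i))$, taking $c = \gamma(i)$ in the definition of $\mu(i)$ shows that
\[ \mu \cleq \eta_1 \to \dots \to \eta_n \to \gamma. \]
Hence $\mu \vdash \eta_1 \to \dots \to \eta_n \to \gamma$ by (Ax) and (Up). Removing the $\eta_r$ one at a time by (Ax) and (MP), we obtain $\mu \vdash \gamma$.

For the converse, fix $r \in \{1, \dots, n\}$. By (Sub) and (Cut) it suffices to prove $\Delta_r \vdash_J f^*\mu$. Let $p \colon J \times A \to J$ be the first projection, and define predicates on $J \times A$ by $\kappa(j,c) := c$ and $\zeta_s(j,c) := h_s(f(j), c)$ for $1 \leq s \leq n$. Then
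\[ f^*\mu = \Pi_p(\zeta_1 \to \dots \to \zeta_n \to \kappa), \]
and the predicate in brackets is an implication because $n \geq 1$. By (Gen) it is therefore enough to show that $\Theta \vdash \kappa$ for the context $\Theta := p^*\Delta_r, \zeta_1, \dots, \zeta_n$. Since $j \in f^{-1}(f(j))$, we have $\zeta_r \cleq p^*\Delta_r \to \kappa$. Hence $\Theta \vdash p^*\Delta_r \to \kappa$ by (Ax) and (Up). Removing the entries of $p^*\Delta_r$ by (Ax) and (MP), we obtain $\Theta \vdash \kappa$.
\end{proof}

\section{Arrow triposes}

It remains to collect the instances of these results that make up a tripos.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Preorder:} By (Ax) and (Cut), the relation $\vdash_I$ is reflexive and transitive. By (Ax), $\top$ is a greatest element.

\emph{Joins:} Apply Lemma \ref{positive} with $f = 1_I$. For $n = 0$ it gives a least element, the constant predicate $\bot := \bcw_{c \in A} c$. For $n = 2$, $\Delta_1 = \varphi$ and $\Delta_2 = \psi$ it says precisely that
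\[ (\varphi \lor \psi)(i) := \bcw_{c \in A} (\varphi(i) \to c) \to (\psi(i) \to c) \to c \]
is a join of $\varphi$ and $\psi$.

\emph{Meets and implication:} For $f = 1_I$, $n = 1$ and $\Delta_1 = \varphi, \psi$, the lemma gives the predicate
\[ (\varphi \land \psi)(i) := \bcw_{c \in A} (\varphi(i) \to \psi(i) \to c) \to c, \]
which satisfies
\begin{equation} \label{heyting}
\varphi \land \psi \vdash \gamma \quad \Longleftrightarrow \quad \varphi, \psi \vdash \gamma \quad \Longleftrightarrow \quad \varphi \vdash \psi \to \gamma.
\end{equation}
Taking $\gamma = \varphi$ and $\gamma = \psi$, we see from (Ax) that $\varphi \land \psi$ is a lower bound of $\varphi$ and $\psi$. Taking $\gamma = \varphi \land \psi$, we see that $\varphi \to \psi \to (\varphi \land \psi)$ is valid. So if $\chi \vdash \varphi$ and $\chi \vdash \psi$, then $\chi \vdash \varphi \land \psi$ by (Ax) and two uses of (MP). Thus $\varphi \land \psi$ is a meet, and (\ref{heyting}) says that $\to$ is the Heyting implication.

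\emph{Functoriality:} Each $f^*$ is monotone by (Sub). It preserves $\top$, $\bot$, $\land$, $\lor$ and $\to$ exactly, since these are computed pointwise by formulas that do not depend on $I$. Precomposition respects identities and composites, so $P$ is a functor into $\mathbf{preHeyt}$.

\emph{Quantifiers:} For $f \colon J \to I$ and $\alpha \in A^J$ define
\[ (\exists_f \alpha)(i) := \bcw_{c \in A} \Big( \bcw_{j \in f^{-1}(i)} \alpha(j) \to c \Big) \to c, \qquad
\forall_f \alpha := \Pi_f(\top \to \alpha). \]
Lemma \ref{positive} with $n = 1$ and $\Delta_1 = \alpha$ states that $\exists_f$ is left adjoint to $f^*$. For the right adjoint, we have for every $\beta \in A^I$:
\[ \beta \vdash_I \forall_f \alpha \quad \Longleftrightarrow \quad f^*\beta \vdash_J \top \to \alpha \quad \Longleftrightarrow \quad f^*\beta \vdash_J \alpha. \]
The first equivalence is (Gen). The second holds from left to right by (Ax) and (MP), and from right to left by (Cut), because $\km \in S$ gives $\alpha \vdash \top \to \alpha$.

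\emph{Beck-Chevalley:} In a pullback square $fu = vg$, the map $u$ restricts to a bijection $g^{-1}(k) \to f^{-1}(v(k))$ for each $k \in K$. Hence $(\forall_g u^*\alpha)(k)$ and $(\forall_f \alpha)(v(k))$ are meets of the same elements, and $\forall_g \circ u^* = v^* \circ \forall_f$.

\emph{Generic element:} Every $\varphi \colon I \to A$ equals $\varphi^*(1_A)$.
\end{proof}

\begin{rema}
The side conditions in Proposition \ref{rules} are necessary. Let $A$ be the power set of $\{0,1\}$ and let $S$ consist of the non-empty subsets. Put $a \to b := \emptyset$ if $a \neq \emptyset$ and $b = \emptyset$, and $a \to b := \top$ otherwise. This operation has the required variance, (S1) and (S2) are clear, and truth tables give $\km = \sm = \top$. Also $\am = \top$: if $B \subseteq \{\emptyset, \top\}$ contains $\emptyset$, the corresponding term is $(a \to \emptyset) \to a \to \emptyset$, and otherwise it has the form $x \to a \to \top$. So $A$ is an arrow algebra.

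Now take $I = \{0,1\}$ and $\psi(i) = \{i\}$. Then $\top$ and $\top \to \psi$ are valid but $\psi$ is not, so the proviso in (MP) cannot be dropped. For $f \colon I \to 1$ we have $\top \vdash_I \psi$ but not $\top \vdash_1 \Pi_f\psi$. So (Gen) fails for general predicates, and $\Pi_f$ itself is not right adjoint to $f^*$.

In particular, the set of valid predicates, called $S^I$ in \cite{vdBB}, need not be a separator on $A^I$. The assertion to that effect in \cite[Section 5.2]{vdBB} should be read for the strong algebras which that subsection is about. Theorem \ref{main} is unaffected, because $\vdash_I$ only asks for the validity of implications.
\end{rema}

\section{Conclusion}

We have constructed the tripos of an arbitrary arrow algebra directly from the axioms, with explicit formulas for all connectives and quantifiers in the algebra itself. The proof also shows what each combinator is for. The elements $\km$ and $\sm$ give the deduction theorem, while $\am$ is used exactly twice: once to apply modus ponens uniformly over an index set, and once to move a meet past a hypothesis. The interpretation of $\lambda$-terms in \cite{vdBB} remains of independent interest, but the existence of the arrow tripos does not depend on it.

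\end{document}
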